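\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\def\cB{\mathcal B}
\def\cL{\mathcal L}
\def\cS{\mathcal S}
\def\Fq{{\mathbb F_q}}
\def\Fs{{\mathbb F_s}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Small complete arcs and linear blocking sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete arc in $PG(2,q)$ has more than $\sqrt{3q}+1/2$
points if the characteristic is at least five or $q$ is an odd power of two.
This was known for $q=p^h$ with $h\leq 3$. For the remaining values of $q$ we
obtain smaller constants, which still exceed the constant $\sqrt2$ of Lunelli
and Sce. The proof combines a recent theorem of Sziklai with an inequality
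valid for all linear blocking sets. Arcs of higher degree and covering codes
are also treated.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $q=p^h$ with $p$ a prime, and write $PG(N,q)$ for the projective space of
dimension $N$ over the field $\Fq$. A {\em $(k,m)$-arc} of $PG(2,q)$ is a set
of $k$ points with at most $m$ on each line. It is {\em complete} if no point
can be added to it without producing $m+1$ collinear points. When $m=2$ one
speaks simply of arcs. A problem going back to Segre asks for the smallest
size $t_2(2,q)$ of a complete arc in $PG(2,q)$. Background can be found in the
book \cite{H} and in the survey \cite{HS}.

The secants of a complete arc cover the plane, and so there are at least $q+1$
of them. This gives the bound $t_2(2,q)>\sqrt{2q}$ of Lunelli and Sce
\cite{LS}, which is tight up to a power of $\log q$ by a theorem of Kim and Vu
\cite{KV}. Blokhuis and Ball observed that more can be said by regarding the
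secants as a blocking set of the dual plane. In this way the inequality
\begin{equation}\label{three}
t_2(2,q)>\sqrt{3q}+\frac12
\end{equation}
was obtained for $q=p$ and $q=p^2$ (see \cite{Bl}, \cite{Ba}), and later by
Polverino \cite{P} for $q=p^3$. For general $h$, as far as we know, the
constant $\sqrt2$ has not been improved. For complete $(k,m)$-arcs the
corresponding counting bound is $k\geq\sqrt{m(m-1)(q+1)}$; see Alabdullah and
Hirschfeld \cite{AH}.

A pointset whose secants cover the plane is called {\em saturating}. Its
points form the columns of a parity check matrix of a linear code of
codimension $3$ and covering radius at most $2$. In the same way, codes of
codimension $N+1$ and covering radius $N$ come from pointsets of $PG(N,q)$;
see \cite{DGMP}, \cite{D}. Only the covering property will be used below, so
that all our bounds apply to these sets and codes as well.

Here we prove (\ref{three}) for every $h$ when $p\geq5$, and for every odd $h$
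when $p=2$. We do not reach (\ref{three}) for the powers of $3$ and of $4$.
There the constant $\sqrt3$ is replaced by $\sqrt{8/3}$ and $\sqrt{5/2}$,
respectively. Thus the Lunelli--Sce bound is improved by a constant factor for
all $q$. These results, together with a bound for complete $(k,m)$-arcs, are
collected in Theorem \ref{main}. We rely on Sziklai's recent preprint
\cite{Sz2} on the linearity of small blocking sets, which is recalled in
Section \ref{s2}. The new ingredient is Theorem \ref{key}, which deals with
all linear blocking sets at once. It also yields a bound for covering codes
and for complete arcs in higher dimension; see Theorem \ref{codes}.

\section{Small covers}\label{s2}

It is convenient to state the facts on blocking sets in dual form. A {\em
cover} of $PG(N,q)$ is a set $\cB$ of hyperplanes whose union is the whole
space. Every cover has at least $q+1$ elements. It is {\em small} if
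$\#\cB<3(q+1)/2$, and {\em minimal} if none of its proper subsets is a cover.
In the plane, a {\em pencil} is the cover formed by the $q+1$ lines through a
point.

Let $\Fs$ be a subfield of $\Fq$, say $q=s^n$, and let $U$ be an $\Fs$-vector
space of $\Fq$-linear forms on $\Fq^{N+1}$. Put
$$
\cB(U):=\{\ker u:\ u\in U,\ u\neq0\}\, .
$$
Suppose that $\dim_{\Fs}U=n+1$, that is, $\#U=sq$. Then evaluation at a given
vector cannot be injective on $U$, and hence $\cB(U)$ is a cover. We call it
an {\em $\Fs$-linear cover}. These are the duals of the linear blocking sets
of Lunardon \cite{L}. A pencil is an $\Fq$-linear cover.

\begin{theorem}{\rm(\cite{Szo}, \cite{Sz1})}\label{modp}
Let $\cB$ be a small minimal cover of $PG(2,q)$. Let $s$ be the largest power
of $p$ such that the number of lines of $\cB$ through each point is congruent
to $1$ modulo $s$. Then $s\geq p$, and $q$ is a power of $s$.
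\end{theorem}

We refer to $s$ as the {\em modulus} of $\cB$. The common point of two lines
of $\cB$ lies on at least $s+1$ of them. Therefore $s=q$ only for a pencil,
and $q\geq s^2$ in all other cases.

\begin{theorem}{\rm(\cite[Part 1, Thm. 1.2, and Part 2]{Sz2})}\label{sziklai}
Let $\cB$ be a small minimal cover of $PG(2,q)$ of modulus $s$ which is not a
pencil.
\begin{enumerate}[\upshape(1)]
\item We have $\#\cB\geq q+q/s+1$.
\item If $s\geq5$, then $\cB$ is an $\Fs$-linear cover.
\end{enumerate}
\end{theorem}

The following classical result will also be needed.

\begin{theorem}{\rm(\cite{J}, \cite{BS})}\label{jamison}
If the union of a set of lines of $PG(2,q)$ misses exactly one point, then the
set has at least $2q-1$ lines.
\end{theorem}

\begin{remark}
An $\Fs$-linear cover has at most $(sq-1)/(s-1)$ elements, which is close to
$q$ for large $s$. So the size of such a cover cannot by itself lead to
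(\ref{three}), and one has to show that its lines are not all secants of a
small pointset. For $h\leq3$ the covers that occur can be listed and examined
in turn; cf. \cite{Ba}, \cite{P}. No such list is available in general. We
shall count the forms in $U$ instead of the lines in $\cB(U)$, and give each
point a weight inversely proportional to the number of forms vanishing on it.
\end{remark}

\section{Points on the hyperplanes of a linear cover}\label{s3}

In this section $N\geq2$, and $\cB=\cB(U)$ is an $\Fs$-linear cover of
$PG(N,q)$, so that $\#U=sq$. For a projective subspace $X$ set
$$
U_X:=\{u\in U:\ u\text{ vanishes on }X\}\, ,\qquad \nu(X):=\#U_X\, .
$$
Each $U_X$ is an $\Fs$-subspace of $U$. In particular, $\nu(H)\geq s$ for
every $H\in\cB$.

\begin{lemma}\label{local}
With the above notation, the following hold.
\begin{enumerate}[\upshape(i)]
\item For each point $P$,
$$
\sum_{H\in\cB,\ P\in H}(\nu(H)-1)=\nu(P)-1\, .
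$$
\item If the points $P_1,\dots,P_N$ span the hyperplane $H$, then
$$
\nu(P_1)\cdots\nu(P_N)\leq(sq)^{N-1}\nu(H)\, .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Sort the nonzero forms in $U_P$ according to their kernels.

(ii) We have $U_H=U_{P_1}\cap\dots\cap U_{P_N}$, and so $U/U_H$ embeds in the
product of the spaces $U/U_{P_i}$. Hence
$sq/\nu(H)\leq\prod_i\bigl(sq/\nu(P_i)\bigr)$, as required.
\end{proof}

\begin{theorem}\label{key}
Let
\begin{enumerate}[\upshape(a)]
\item $\cB$ be an $\Fs$-linear cover of $PG(N,q)$;
\item $m$ be an integer with $m\geq N$;
\item $\cS$ be a set of $k$ points such that every $H\in\cB$ contains $m$
points of $\cS$, any $N$ of which span $H$.
\end{enumerate}
Then
$$
k>m\left(1-\frac1s\right)\frac{\#\cB}{q}\,q^{1/N}\, .
$$
\end{theorem}

\begin{proof}
By Lemma \ref{local}(i), and after changing the order of summation,
\begin{equation}\label{count}
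k>\sum_{P\in\cS}\frac{\nu(P)-1}{\nu(P)}
=\sum_{H\in\cB}(\nu(H)-1)\sum_{P\in\cS\cap H}\frac1{\nu(P)}\, .
\end{equation}
Fix $H\in\cB$, and let $P_1,\dots,P_m\in\cS\cap H$ be as in (c). We multiply
the inequalities of Lemma \ref{local}(ii) over all $N$-subsets of these
points. Each point belongs to a proportion $N/m$ of the subsets, whence
$$
\bigl(\nu(P_1)\cdots\nu(P_m)\bigr)^{1/m}
\leq\bigl((sq)^{N-1}\nu(H)\bigr)^{1/N}\, .
$$
By the inequality of the arithmetic and geometric means, the contribution of
$H$ to the right side of (\ref{count}) is therefore at least
$$
\frac{m}{(sq)^{(N-1)/N}}\cdot\frac{\nu(H)-1}{\nu(H)^{1/N}}\, .
$$
The function $x^{1-1/N}-x^{-1/N}$ is increasing for $x>0$, and
$\nu(H)\geq s$. Thus the contribution is at least
$$
\frac{m}{(sq)^{(N-1)/N}}\cdot\frac{s-1}{s^{1/N}}
=m\left(1-\frac1s\right)\frac{q^{1/N}}{q}\, .
$$
Summing over $H\in\cB$ completes the proof.
\end{proof}

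\begin{remark}\label{sharp}
For $N=2$ the factor $m$ in Theorem \ref{key} cannot be increased. Let
$q=t^4$, $s=t^2$ and $2\leq m\leq t^2-t+1$. The lines of the subplane
$PG(2,s)$ form an $\Fs$-linear cover of $PG(2,q)$. This subplane can be
partitioned into $t^2-t+1$ subplanes of order $t$, each of which meets all of
its lines; see \cite{H}. The union of $m$ of them satisfies (c) and has
$m(\sqrt q+\sqrt[4]q+1)$ points. For $m=2$ this example appears in
\cite{DGMP}.
\end{remark}

\section{On covering codes and arcs in higher dimension}\label{s4}

Let $N\geq3$, and let $\cS$ be a set of $k$ points of $PG(N,q)$ such that
every point of the space lies in the span of at most $N$ points of $\cS$.
Complete arcs of $PG(N,q)$ have this property. So do the points given by the
nonzero columns of a parity check matrix of a linear code of codimension $N+1$
and covering radius $N$. Such a set spans the space. Hence the hyperplanes
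spanned by $N$ points of $\cS$ form a cover, and
$k^N/N!>\binom kN\geq q+1$. We improve this counting bound for $p\geq7$.

By Sz\H onyi and Weiner \cite{SW}, a small minimal cover of $PG(N,q)$ with
$p>2$ again has a modulus $s\geq p$, defined as in Theorem \ref{modp}. Van de
Voorde \cite{V} proved the following reduction for $s\geq7$: if all small
minimal covers of $PG(2,q)$ of modulus $s$ are of the form $\cB(U)$, then so
are those of $PG(N,q)$. In view of Theorem \ref{sziklai}(2), for $p\geq7$
every small minimal cover $\cB$ of $PG(N,q)$ is thus of the form $\cB(U)$,
where $U$ is a vector space over some subfield $\Fs$ of $\Fq$. Since
$\#U>\#\cB>q$, the space $U$ has a subspace with $sq$ elements. By minimality,
this subspace defines the same cover. So $\cB$ is $\Fs$-linear in the sense of
Section \ref{s2}.

Now let $p\geq7$, and choose a minimal cover $\cB$ among the hyperplanes
spanned by $N$ points of $\cS$. There are two possibilities.

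\smallskip
{\bf Case A:} The cover $\cB$ is not small. Then
$k^N/N!>\binom kN\geq3(q+1)/2$.

\smallskip
{\bf Case B:} The cover $\cB$ is small. It is then $\Fs$-linear with
$s\geq7$. Theorem \ref{key} with $m=N$ gives
$$
k^N>\left(\frac{6N}7\right)^N\frac{(q+1)^N}{q^{N-1}}
\geq\left(\frac{6N}7\right)^N(q+1)\, .
$$
The quotient $(6N/7)^N/N!$ exceeds $2$ for $N=3$. On passing from $N$ to $N+1$
it is multiplied by $\frac67(1+1/N)^N>1$. Hence $k^N>2\,N!\,(q+1)$.

\smallskip
The two cases together prove the following result.

\begin{theorem}\label{codes}
Let $N\geq3$, and let $q$ be a power of a prime $p\geq7$. Let $k$ be the size
of a complete arc in $PG(N,q)$, or the length of a linear code over $\Fq$ of
codimension $N+1$ and covering radius $N$. Then
$$
k>\left(\frac32\,N!\,(q+1)\right)^{1/N}\, .
$$
\end{theorem}

\begin{remark}
The covering density of such a code is at least
$\binom kN(q-1)^N/q^{N+1}$. For fixed $N$, it is therefore at least $3/2-o(1)$
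as $q$ tends to infinity through powers of primes $p\geq7$. In particular,
these codes are not asymptotically perfect.
\end{remark}

\section{The size of a complete arc in the plane}\label{s5}

From now on $q=p^h$ is arbitrary and $m$ is an integer with
$2\leq m\leq2\sqrt q$. Let $\cS$ be a set of $k$ points of $PG(2,q)$, and let
$\cL$ be the set of lines containing at least $m$ points of $\cS$. We assume
that
\begin{equation}\label{hyp}
\text{every point outside $\cS$ lies on a line of $\cL$.}
\end{equation}
This holds for a complete $(k,m)$-arc. For $m=2$ it says that $\cS$ is
saturating. Counting ordered pairs of points of $\cS$ we find that
\begin{equation}\label{pairs}
k(k-1)\geq m(m-1)\,\#\cL\, .
\end{equation}
Note that $k(k-1)\geq c>0$ implies $k>\sqrt c+1/2$. So (\ref{three}) follows
from a positive answer to the next question.

\begin{question}\label{question}
Let $m=2$. Is it true that $k(k-1)\geq3(q+1)$?
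\end{question}

We keep $m$ general and record the answer in each case.

\smallskip
{\bf Case A:} The set $\cL$ is not a cover. We claim that $k\geq m\sqrt q$.

Let $t\geq1$ be the number of points lying on no line of $\cL$. By
(\ref{hyp}) they belong to $\cS$. If $t\geq2q$, then
$k\geq2q\geq m\sqrt q$. So let $t<2q$. Fix one of these $t$ points, and
through each of the others draw a line avoiding it. Theorem \ref{jamison}
shows that $\#\cL+t-1\geq2q-1$. Only $k-t$ points of $\cS$ lie on lines of
$\cL$, and so the count leading to (\ref{pairs}) gives
$$
(k-t)^2\geq m(m-1)(2q-t)\geq m^2q\left(1-\frac t{2q}\right)
\geq m^2q\left(1-\frac t{2q}\right)^2\, .
$$
Thus $k-t\geq m\sqrt q-mt/(2\sqrt q)\geq m\sqrt q-t$, which is the claim. This
case does not arise for $m=2$, because $k\geq2$ by (\ref{hyp}) and so each
point of $\cS$ is on a secant.

\smallskip
In the remaining cases $\cL$ is a cover, and we fix a minimal cover
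$\cB\subseteq\cL$.

\smallskip
{\bf Case B:} The cover $\cB$ is not small. By (\ref{pairs}),
\begin{equation}\label{large}
k(k-1)\geq\frac32\,m(m-1)(q+1)\, .
\end{equation}
Hence Question \ref{question} has a positive answer. For $m\geq3$ we have
$3(m-1)/2\geq m$, and so $k>m\sqrt q$.

\smallskip
{\bf Case C:} The cover $\cB$ is a pencil. Counting the points of $\cS$ on its
lines we get
$$
k\geq(m-1)(q+1)+1>2(m-1)\sqrt q\geq m\sqrt q\, .
$$
For $m=2$ this gives $k(k-1)\geq(q+2)(q+1)$, and the answer is again positive.

\smallskip
It remains to consider a small cover $\cB$ other than a pencil. Let $s$ be its
modulus. From (\ref{pairs}) and Theorem \ref{sziklai}(1),
\begin{equation}\label{size}
k(k-1)\geq m(m-1)\left(q+\frac qs+1\right)\, .
\end{equation}

\smallskip
{\bf Case D:} Let $s\geq5$. By Theorem \ref{sziklai}, the cover $\cB$ is
$\Fs$-linear and $\#\cB>q(1+1/s)$. Any two points of a line span it, and so
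Theorem \ref{key} applies with $N=2$. It gives
\begin{equation}\label{linear}
k>m\left(1-\frac1{s^2}\right)\sqrt q\, .
\end{equation}
For $m=2$ we obtain $k>1.92\sqrt q$. As $q\geq s^2\geq25$, we have
$\sqrt q\leq q/5$, and therefore
$$
k(k-1)>3.68\,q-1.92\sqrt q>3.29\,q>3(q+1)\, .
$$
So the answer to Question \ref{question} is positive.

\smallskip
{\bf Case E:} Let $s=2$, so that $q$ is a power of $2$. For $m=2$, inequality
(\ref{size}) reads $k(k-1)\geq3q+2$. Equality would mean that
$(k-2)(k+1)=3q$. The two factors are congruent modulo $3$, and so $9$ would
divide $3q$, which is impossible. Once more the answer is positive.

\smallskip
{\bf Case F:} Let $s=3$ or $s=4$. By Theorem \ref{modp}, $q$ is then a power
of $3$ or of $4$, respectively. Here we do not settle Question
\ref{question}. For $m=2$, inequality (\ref{size}) gives
$k(k-1)\geq8q/3+2$ if $s=3$, and $k(k-1)\geq5q/2+2$ if $s=4$.

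\smallskip
Our main result is obtained by putting these cases together.

\begin{theorem}\label{main}
Let $q=p^h$ with $p$ a prime, and let $2\leq m\leq2\sqrt q$. Let $\cS$ be a
complete $(k,m)$-arc in $PG(2,q)$ or, more generally, any set of $k$ points
satisfying {\rm(\ref{hyp})}.
\begin{enumerate}[\upshape(1)]
\item Let $m=2$. If $p\geq5$, or if $p=2$ and $h$ is odd, then
$k(k-1)\geq3(q+1)$. In particular, $t_2(2,q)>\sqrt{3q}+1/2$.
\item If $m=2$ and $p=3$, then $k>\sqrt{8q/3}+1/2$.
\item If $m=2$, $p=2$ and $h$ is even, then $k>\sqrt{5q/2}+1/2$.
\item If $m\geq3$ and $p\geq5$, then $k>m(1-p^{-2})\sqrt q$.
\item For all $q$ and $m$ as above, $k>(m-1/m)\sqrt q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Items (1), (2) and (3) follow from Cases B--F, since Case F cannot occur under
the hypothesis of (1). For (4), Cases A, B and C give $k\geq m\sqrt q$. The
only other possibility is Case D with $s\geq p$, where (\ref{linear}) applies.

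Item (5) follows from (1)--(3) when $m=2$, as $\sqrt{5/2}>3/2$. Let $m\geq3$.
Again we may leave aside Cases A, B and C. If $s\leq m$, then (\ref{size})
gives
$$
k^2>m(m-1)\left(1+\frac1m\right)q=(m^2-1)q>\left(m-\frac1m\right)^2q\, .
$$
If $s>m$ and $s\geq5$, the claim follows from (\ref{linear}). We are left with
$m=3$ and $s=4$. Then (\ref{size}) gives $k^2>15q/2>(8/3)^2q$.
\end{proof}

\begin{remark}
Since $\sqrt{m(m-1)}<m-1/2$, item (5) improves the coefficient of $\sqrt q$ in
the bound of \cite{AH} for every $m$. Moreover, fix $m\geq3$ and let $q$ run
through fourth powers with $p\to\infty$. By item (4) and Remark \ref{sharp},
the smallest sets satisfying (\ref{hyp}) then have $(m+o(1))\sqrt q$ points.
So a coefficient larger than $m$ for complete $(k,m)$-arcs cannot be deduced
from the covering property alone.
\end{remark}

\begin{remark}\label{left}
A counterexample to (\ref{three}) would produce a small minimal cover of
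modulus $s\in\{3,4\}$ which is not $\Fs$-linear. These are the two moduli left
open in \cite{Sz2}. Indeed, suppose that $m=2$ and that the cover in Case F is
$\Fs$-linear, so that (\ref{linear}) holds. If $s=3$, then $k>16\sqrt q/9$.
This gives $k\geq6,10,17$ for $q=9,27,81$, respectively, while
$13q/81\geq16\sqrt q/9+3$ for $q\geq243$. If $s=4$, then $k>15\sqrt q/8$. This
gives $k\geq8$ for $q=16$, while $33q/64\geq15\sqrt q/8+3$ for $q\geq64$. In
each instance $k(k-1)\geq3(q+1)$.
\end{remark}

\end{document}
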